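\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\CC}{C_k}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\FU}{Fr\'{e}chet--Urysohn}
\newcommand{\kFU}{$\kappa$-Fr\'{e}chet--Urysohn}

\begin{document}

\begin{frontmatter}

\title{Complete $\kappa$-Fr\'{e}chet--Urysohn spaces which are not Baire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gabriyelyan, Osipov and Reznichenko stated that a \kFU{} topological vector space (tvs) with the property $(MK)$ must be Baire. We disprove this in ZFC by constructing a complete \kFU{} locally convex space (lcs) which is not Baire. The construction has two parts. We first find a countable space $X$ with the moving off property such that $\CC(X)$ is not Baire, which answers a question of Gruenhage and Ma. We then characterize the quotients of complete \kFU{} lcs. The original statement becomes true if the property $(\alpha_4)$ is added. We also show that ZFC does not decide whether all complete \FU{} tvs are Baire. Under the Singular Cardinals Hypothesis, the question of Gruenhage and Ma has a negative answer even for $k_\IR$-spaces.
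\end{abstract}

\end{frontmatter}

\section{Introduction}

All topological spaces below are Tychonoff, and all vector spaces are real. By the Baire category theorem, completeness and metrizability together make a topological vector space (tvs) a Baire space. This article concerns how far metrizability can be relaxed.

A null sequence in a tvs $E$ is a {\em $K$-sequence} if each of its subsequences has a further subsequence whose series converges in $E$. The space has the {\em property $(K)$} if all its null sequences are $K$-sequences. Burzyk, Kli\'{s} and Lipecki \cite{BKL} showed that $(K)$ implies the Baire property for metrizable spaces, and Foged extended this to \FU{} groups (see \cite{Burzyk}). K\c{a}kol and S\'{a}nchez Ruiz \cite{KSR} obtained the same conclusion for sequentially complete \FU{} locally convex spaces (lcs).

Gabriyelyan, Osipov and Reznichenko \cite{GOR} considered the following two weaker conditions. They introduced the first one, and the second is due to Arhangel'skii.

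\begin{definition}
A sequence $(x_n)$ in a tvs $E$ is {\em Mackey null} if $a_nx_n\to0$ for some positive numbers $a_n\uparrow\infty$. If all such sequences are $K$-sequences, $E$ has the {\em property $(MK)$}.
\end{definition}

\begin{definition}
A space is {\em \kFU{}} if each point in the closure of an open set $U$ is the limit of a sequence from $U$.
\end{definition}

Every locally complete lcs, in particular every sequentially complete one, has $(MK)$ \cite[Proposition~2.2]{GOR}. The principal statement of \cite{GOR}, Theorem~1.10, is that every \kFU{} tvs with $(MK)$ is Baire. (We refer throughout to the arXiv version.)

Its proof, given in \cite[Theorem~3.2]{GOR}, has a gap. A $K$-sequence is shown to lie in $mB+M$, where $M$ is finite and $B$ is closed, balanced and absorbing, and it is inferred that the sequence lies in a multiple of $B$. This can fail when $B$ is not convex. For example, if $B=\{(s,t)\in\IR^2: t=0 \text{ or } |t|\geq s^2\}$, then the sequence $(n^{-1},n^{-3})$ lies in $B+\{(0,-1)\}$ but in no multiple of $B$. Our main result shows that the gap cannot be filled, even for complete locally convex spaces.

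\begin{theorem}\label{t:main}
There is a complete \kFU{} lcs which is not a Baire space.
\end{theorem}

Thus Theorems 1.10, 3.2 and 3.7 and Corollaries 1.11 and 3.8 of \cite{GOR} are false as stated, and the \kFU{} case of \cite[Problem~3.5]{GOR} has a negative answer.

The example is built from a space $\CC(X)$ of continuous functions with the compact-open topology. A family of nonempty compact subsets of $X$ is {\em moving off} if every compact subset of $X$ misses one of its members.

\begin{definition}[\cite{GM}]
A space $X$ has the {\em moving off property} if every moving off family contains an infinite subfamily $\{C_k\}_{k\in\w}$ for which there is a discrete family of open sets $V_k\supseteq C_k$.
\end{definition}

Gruenhage and Ma \cite{GM} proved that this property is necessary for $\CC(X)$ to be Baire, and that it is sufficient for $q$-spaces. They asked whether it is always sufficient. Positive answers are known for subspaces of ordered spaces \cite{GG}, and for La\v{s}nev spaces and certain fans \cite{Hughes}. In Section~\ref{sec:MOP} we answer the question negatively.

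\begin{theorem}\label{t:MOP}
There is a countable hemicompact space $X_0$ with the moving off property such that $\CC(X_0)$ is not Baire.
\end{theorem}

In Section~\ref{sec:quot} we characterize the quotients of complete \kFU{} lcs (Theorem~\ref{t:quot}). The space $\CC(X_0)$ is one of them, and this gives Theorem~\ref{t:main}.

In Section~\ref{sec:pos} we prove a corrected form of \cite[Theorem~3.2]{GOR}. It shows that the statement of \cite{GOR} is true for spaces of character less than the bounding number $\mathfrak b$, while we give a counterexample of character at most $\mathfrak c$. We also settle Problems 2.3 and 2.7 of \cite{GOR} and the remaining case of its Problem~3.5.

In Section~\ref{sec:kR} we obtain a $k_\IR$-space with the moving off property whose $\CC$-space is not Baire. This last construction uses a set-theoretic hypothesis which we have not been able to remove.

\section{The moving off property and the Baire property of $\CC(X)$}\label{sec:MOP}

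Let $S=\{0\}\cup\{1/j: j\geq1\}$, and let $Y$ be the set of finitely supported sequences $t=(t_i)_{i\in\w}$ in $S$. For $m\in\w$, give
\[
K_m:=\{t\in Y: t_i=0 \text{ for all } i\geq m\}
\]
the topology of $S^m$. Let $r_m:Y\to K_m$ replace all coordinates with index $\geq m$ by $0$. We endow $Y$ with the inductive limit topology of the compact spaces $K_m$. Then $Y$ is a countable $k_\w$-space, so it is normal and zero-dimensional.

A {\em frame} $\sigma$ consists of integers $0=m_0<m_1<\cdots$ and numbers $\e_k\in S\setminus\{0\}$, $k\in\w$. We call $[m_k,m_{k+1})$ the $k$th {\em block} of $\sigma$ and $\e_k$ its {\em threshold}. Put $|t|_k:=\max\{t_i: m_k\leq i<m_{k+1}\}$ and
\begin{align*}
V^\sigma_{-1}&:=\{t\in Y: |t|_l<\e_l \text{ for all } l\in\w\},\\
V^\sigma_k&:=\{t\in Y: |t|_k>\e_k, \text{ and } |t|_l<\e_l \text{ for all } l>k\}\qquad(k\in\w).
\end{align*}
These sets are pairwise disjoint. They are clopen because the thresholds are isolated in $S$. Since $V_k^\sigma\cap K_{m_k}=\emptyset$ for $k\in\w$, their union $V^\sigma:=\bigcup_{k\geq-1}V_k^\sigma$ is also clopen. The sets $V^\sigma$ cover $Y$: we have $0\in V^\sigma_{-1}$, and any $t\ne0$ belongs to $V_0^\sigma$ for a suitable $\sigma$.

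Define $X_0:=Y\cup\{\infty\}$, where $Y$ is an open subspace and the basic neighborhoods of $\infty$ are the complements of finite unions of sets $V^\sigma$. This is a countable zero-dimensional Hausdorff space. Put $M_m:=K_m\cup\{\infty\}$.

\begin{lemma}\label{l:expand}
Let $0=m_0<m_1<\cdots$, and let $C_k\subseteq K_{m_{k+1}}\setminus K_{m_k}$ be compact sets. Then there is a discrete family $\{V_k\}_{k\in\w}$ of clopen subsets of $X_0$ with $C_k\subseteq V_k$.
\end{lemma}

\begin{proof}
The function $|\cdot|_k$ is continuous and positive on $C_k$. Choose $\e_k\in S\setminus\{0\}$ smaller than all its values there. For the resulting frame $\sigma$, put $V_k:=V_k^\sigma\supseteq C_k$. These sets, together with $V_{-1}^\sigma$ and $X_0\setminus V^\sigma$, partition $X_0$ into open sets.
\end{proof}

\begin{lemma}\label{l:closure}
For every infinite $A\subseteq\w$, the point $\infty$ lies in the closure of $\{t\in Y: \operatorname{supp}t\subseteq A\}$.
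\end{lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_n$ be frames, and let $\e^j(i)$ be the threshold of the block of $\sigma_j$ containing $i$. After shrinking $A$ and renumbering the frames, we may assume that
\[
\e^1(i)\geq\e^2(i)\geq\dots\geq\e^n(i)\quad\text{for all } i\in A.
\]
Choose $i_1<\dots<i_n$ in $A$ so that no block of any of the frames contains two of them. Put $t_{i_j}:=\e^j(i_j)$ for $1\leq j\leq n$, and let all other coordinates of $t$ be $0$.

Fix $j$, use the notation of the frame $\sigma_j$, and let $i_j$ lie in its $k$th block. Then $|t|_k=\e_k$, so $t\notin V_l^{\sigma_j}$ for $-1\leq l<k$. For $h>j$ we have $t_{i_h}=\e^h(i_h)\leq\e^j(i_h)$. Hence, for every $l\geq k$, we have $|t|_l\leq\e_l$ and so $t\notin V_l^{\sigma_j}$. Thus $t\notin V^{\sigma_1}\cup\dots\cup V^{\sigma_n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:MOP}]
By Lemma~\ref{l:expand} applied to singletons, a set contained in no $M_m$ has an infinite subset which is closed and discrete in $X_0$. So every compact set lies in some $M_m$, and $X_0$ is hemicompact. From any moving off family we can therefore choose recursively members $C_k\subseteq M_{m_{k+1}}\setminus M_{m_k}$, where $0=m_0<m_1<\cdots$. Lemma~\ref{l:expand} now gives the moving off property.

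For $f\in C(X_0)$, put $d_m(f):=\max\{|f(t)-f(r_mt)|: t\in K_{m+1}\}$. The sets
\[
G_j:=\{f: d_m(f)<2^{-j}\text{ for some } m\geq j\}\qquad(j\in\w)
\]
are open in $\CC(X_0)$. To see that they are dense, take $f\in C(X_0)$ and any $m\geq j$. The function equal to $f\circ r_m$ on $K_{m+1}$ and to $f(\infty)$ at $\infty$ is continuous on the compact set $M_{m+1}$. Any continuous extension of it to $X_0$ belongs to $G_j$ and agrees with $f$ on $M_m$.

Let $f\in\bigcap_jG_j$ and $\eta>0$. Choose an infinite $A\subseteq\w$ with $\sum_{m\in A}d_m(f)<\eta$. If $\operatorname{supp}t\subseteq A$, then
\[
|f(t)-f(0)|\leq\sum_{m\in\operatorname{supp}t}|f(r_{m+1}t)-f(r_mt)|<\eta.
\]
Lemma~\ref{l:closure} gives $|f(\infty)-f(0)|\leq\eta$. As $\eta$ was arbitrary, $\bigcap_jG_j$ misses the nonempty open set $\{f: f(\infty)\neq f(0)\}$. Thus $\CC(X_0)$ is not Baire.
\end{proof}

The following property of $\CC(X_0)$ will allow us to lift it to a complete space.

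\begin{definition}
A sequence in an lcs $F$ is {\em fast null} if it is the image of a null sequence in a Banach space under a continuous linear map into $F$. We call $F$ {\em fast \kFU{}} if, for any open sets $U_n\subseteq F$ with $0\in\overline{U_n}$ $(n\in\w)$, there are $n_0<n_1<\cdots$ and a fast null sequence $(x_k)$ with $x_k\in U_{n_k}$.
\end{definition}

\begin{proposition}\label{p:fast}
The space $\CC(X_0)$ is fast \kFU{}.
\end{proposition}

\begin{proof}
Let $U_k$ be open sets with $0\in\overline{U_k}$, and put $m_0=0$. Given $m_k$, choose $f_k\in U_k$ with $|f_k|<2^{-k}$ on $M_{m_k}$. Then choose $m_{k+1}>m_k$ so that $U_k$ contains every continuous function which agrees with $f_k$ on $M_{m_{k+1}}$. Let $V_k$ be the sets given by Lemma~\ref{l:expand} for
\[
C_k:=\{x\in M_{m_{k+1}}: |f_k(x)|\geq2^{-k}\}.
\]
Let $g_k$ equal $f_k$ on $V_k$, and equal the truncation of $f_k$ to $[-2^{-k},2^{-k}]$ elsewhere. Then $g_k$ is continuous and agrees with $f_k$ on $M_{m_{k+1}}$, so $g_k\in U_k$.

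Each $2^kg_k$ is the sum of a continuous function bounded by $1$ and a continuous function supported in $V_k$. As $\{V_k\}$ is discrete, $a\mapsto\sum_ka_k2^kg_k$ is a continuous linear map $\ell_1\to\CC(X_0)$. It sends $2^{-k}e_k$ to $g_k$, where $e_k$ is the $k$th unit vector.
\end{proof}

\section{Quotients of complete $\kappa$-Fr\'{e}chet--Urysohn locally convex spaces}\label{sec:quot}

We start with a variant of Dierolf's theorem \cite{Dierolf} that every lcs is a quotient of a complete one.

\begin{lemma}\label{l:cover}
For every lcs $F$ there are a complete lcs $H$ and a continuous open linear surjection $q:H\to F$ such that every fast null sequence in $F$ is the image of a null sequence in $H$.
\end{lemma}

\begin{proof}
Let $H_0$ be the space of finitely supported sequences in $F$. Equip it with all seminorms $p(x)=\sum_np_n(x_n)$, where the $p_n$ are seminorms on $F$ and all but finitely many of them are continuous. The map $q_0(x):=\sum_nx_n$ is continuous. It is open because $q_0(\{p<1\})\supseteq\{p_n<1\}$ for every $n$.

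The finest locally convex topology of $F$ is complete, so a Cauchy net $(x^i)$ in $H_0$ converges coordinatewise in that topology to some $x\in F^\w$. Passing to the limit in finite partial sums, we get $\sum_np_n(x^i_n-x_n)\to0$ for every $p$ as above. In particular, $\sum_np_n(x_n)<\infty$ for all sequences $(p_n)$ of continuous seminorms, which forces $x$ to have finite support. So $H_0$ is complete.

For each fast null sequence $\xi$, fix a Banach space $D_\xi$ and a map $T_\xi:D_\xi\to F$ witnessing that it is fast null. Take $H:=H_0\times\bigoplus_\xi D_\xi$, with the locally convex direct sum, and $q:=q_0+\sum_\xi T_\xi$.
\end{proof}

In the next proof we use \cite[Theorem~3.1]{GOR}, which is not affected by the gap: {\em if $U_n$ are open subsets of a \kFU{} tvs and $0\in\overline{U_n}$, then there are $n_0<n_1<\cdots$ and $x_k\in U_{n_k}$ with $x_k\to0$.} The guessing argument in Claim~1 is the two-dimensional case of the black box which Shelah \cite{Shelah-BB} used to construct $\aleph_n$-free groups.

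\begin{theorem}\label{t:quot}
For an lcs $F$, the following conditions are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $F$ is a quotient of a complete \kFU{} lcs;
\item[{\rm(ii)}] $F$ is a quotient of a locally complete \kFU{} lcs;
\item[{\rm(iii)}] $F$ is fast \kFU{}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Ra$(ii) holds because complete spaces are locally complete.
\smallskip

(ii)$\Ra$(iii) Let $\pi:E\to F$ be a quotient map as in (ii), and let $U_n\subseteq F$ be open with $0\in\overline{U_n}$. Since $\pi$ is open, $0$ lies in the closure of each $2^n\pi^{-1}(U_n)$. So there are $n_0<n_1<\cdots$ and a null sequence $w_k\in2^{n_k}\pi^{-1}(U_{n_k})$. By local completeness, $a\mapsto\sum_ka_kw_k$ is a continuous map $\ell_1\to E$. Hence the points $\pi(2^{-n_k}w_k)\in U_{n_k}$ form a fast null sequence.
\smallskip

(iii)$\Ra$(i) Take $q:H\to F$ from Lemma~\ref{l:cover}. Let $Z$ be the completion of $F$, and let $j$ be a linear topological embedding of $H$ into a product $L=\prod_{i\in I}L_i$ of Banach spaces, $I\neq\emptyset$. Since $H$ is complete,
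\[
\Gamma:=\{(qh,jh): h\in H\}
\]
is a closed subspace of $G:=Z\times L$. Define the sets
\[
A:=G^\w,\quad Q:=L^A,\quad B:=Q^\w,\quad T:=(G^{<\w}\times B)\sqcup(A\times Q^{<\w}).
\]
For $e=(\alpha,\beta)\in A\times B$ and $n\in\w$, put
\[
g_{e,n}:=\alpha(n)+\big(0,\beta(n)(\alpha)\big)\in G.
\]
By the Hahn--Banach theorem, choose $\phi_{e,n}\in G'$ vanishing on $\Gamma$ such that $\phi_{e,n}(g_{e,n})=1$ whenever $g_{e,n}\notin\Gamma$. For $u=(z,x)\in Z\times L^T$, let
\[
\Phi_e(u):=\Big(\phi_{e,n}\big(z,\;x(\alpha|n,\beta)+x(\alpha,\beta|n)\big)\Big)_{n\in\w}.
\]
Our space is
\[
E:=\{u\in Z\times L^T: \Phi_e(u)\in c_0\text{ for all } e\in A\times B\},
\]
with the topology induced by the map $u\mapsto\big(u,(\Phi_e(u))_e\big)$ into $Z\times L^T\times c_0^{A\times B}$. The image of this map is defined by continuous linear equations, so $E$ is a complete lcs. Put $\pi(z,x):=z$.
\smallskip

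{\em {\bf Claim 1.} The map $\pi$ is a quotient map of $E$ onto $F$, and there is a continuous linear map $s:H\to E$ with $\pi s=q$.}
\smallskip

Let $u=(z,x)\in E$. Define first $\beta\in B$ and then $\alpha\in A$ by recursion on $n$:
\[
\beta(n)(\alpha'):=x(\alpha',\beta|n)\quad(\alpha'\in A),\qquad\quad \alpha(n):=\big(z,x(\alpha|n,\beta)\big).
\]
For $e=(\alpha,\beta)$ we obtain $g_{e,n}=\big(z,x(\alpha|n,\beta)+x(\alpha,\beta|n)\big)$. If $z\notin F$, then no $g_{e,n}$ belongs to $\Gamma$, and so $\Phi_e(u)=(1,1,\dots)\notin c_0$. Hence $\pi(E)\subseteq F$.

Let $s(h):=(qh,x)$, where $x$ equals $jh$ on $G^{<\w}\times B$ and $0$ on $A\times Q^{<\w}$. Then $\Phi_e(sh)=0$ for all $e$, so $s$ maps $H$ continuously into $E$. Since $\pi s=q$ is open and onto, so is $\pi:E\to F$. This proves Claim~1.
\smallskip

The topology of $E$ is generated by $\pi$ and the {\em coordinate seminorms} $\|x(\tau)_i\|$ $(\tau\in T,\ i\in I)$ and $\|\Phi_e(u)\|_\infty$ $(e\in A\times B)$.

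Suppose that $A_0\subseteq A$, $B_0\subseteq B$ and $I_0\subseteq I$ are nonempty countable sets, and that each $\phi_{e,n}(0,\cdot)$ with $e\in A_0\times B_0$ depends only on the coordinates in $I_0$. Put
\[
T_0:=\{(\alpha|n,\beta),\ (\alpha,\beta|n): \alpha\in A_0,\ \beta\in B_0,\ n\in\w\}.
\]
The countable set $J$ of coordinate seminorms indexed by $T_0\times I_0$ and by $A_0\times B_0$ will be called {\em saturated}. A continuous functional on $L$ depends on finitely many coordinates, so every countable set of coordinate seminorms lies in a saturated set. The union of an increasing sequence of saturated sets is saturated.
\smallskip

{\em {\bf Claim 2.} For every saturated $J$ there is a map $R_J:\ker\pi\to\ker\pi$ such that
\begin{enumerate}
\item[{\rm(a)}] $\nu(R_Ju-u)=0$ for all $u\in\ker\pi$ and $\nu\in J$;
\item[{\rm(b)}] if $u_k\in\ker\pi$ and $\nu(u_k)\to0$ for all $\nu\in J$, then $R_Ju_k\to0$ in $E$.
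\end{enumerate}}

Order $A_0\sqcup B_0$ so that each element has finitely many predecessors. A {\em cell} is a pair $(a,b)\in G^n\times Q^n$, $n\in\w$. Its {\em members} are the $\alpha\in A_0$ extending $a$ and the $\beta\in B_0$ extending $b$. The cell is {\em active} if it has members of both kinds. Its {\em indices} are the pairs $(a,\beta)$ and $(\alpha,b)$, where $\beta\in B$ extends $b$ and $\alpha\in A$ extends $a$. Every $\tau\in T$ is an index of exactly one cell.

Let $u=(0,x)\in\ker\pi$. Write $\bar x(\tau)$ for $x(\tau)$ with its coordinates outside $I_0$ replaced by $0$. We define $R_Ju=(0,x')$ cell by cell. On the indices of inactive cells, put $x'=0$. If $(a,b)$ is active and $\gamma$ is its first member, let
\[
w:=\begin{cases}\bar x(a,\gamma),&\gamma\in B_0,\\ -\bar x(\gamma,b),&\gamma\in A_0.\end{cases}
\]
On the indices of this cell put
\[
x'(a,\beta):=\begin{cases}\bar x(a,\beta),&\beta\in B_0,\\ w,&\beta\notin B_0,\end{cases}
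\qquad
x'(\alpha,b):=\begin{cases}\bar x(\alpha,b),&\alpha\in A_0,\\ -w,&\alpha\notin A_0.\end{cases}
\]
Thus $x'=\bar x$ on $T_0$. Moreover, each $x'(\tau)$ is either identically $0$ or equal to $\pm\bar x(\tau')$, with the sign and $\tau'\in T_0$ independent of $u$.

Fix $e=(\alpha,\beta)$ and put $d_n:=x'(\alpha|n,\beta)+x'(\alpha,\beta|n)$. There are four cases.
\begin{itemize}
\item If $\alpha\in A_0$ and $\beta\in B_0$, then $\Phi_e(R_Ju)=\Phi_e(u)$ by the choice of $I_0$.
\item If $\alpha\notin A_0$ and $\beta\notin B_0$, then $d_n=0$ for all $n$.
\item Let $\alpha\in A_0$ and $\beta\notin B_0$. Each of the finitely many predecessors of $\alpha$ differs from both $\alpha$ and $\beta$. So there is $n_e$, independent of $u$, such that none of them is a member of $(\alpha|n,\beta|n)$ for $n\geq n_e$. For such $n$ this cell is inactive or has $\alpha$ as its first member. In both cases $d_n=0$.
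\item The case $\alpha\notin A_0$, $\beta\in B_0$ is symmetric to the previous one.
\end{itemize}
Hence $R_Ju\in E$, and (a) holds.

Under the assumption of (b), we have $x_k'(\tau)\to0$ in $L$ for every $\tau\in T$. For $e\in A_0\times B_0$ we have $\Phi_e(R_Ju_k)=\Phi_e(u_k)\to0$. For any other $e$, the vectors $\Phi_e(R_Ju_k)$ are supported in a fixed finite set and tend to $0$ coordinatewise. This proves Claim~2.
\smallskip

{\em {\bf Claim 3.} The space $E$ is \kFU{}.}
\smallskip

Let $U\subseteq E$ be open with $0\in\overline U$. For a saturated $J$, let $U_J$ be the interior of $U$ in the topology generated by $\pi$ and $J$. The sets $U_J$ increase with $J$ and cover $U$. For a finite set $D$ of coordinate seminorms and $n\in\w$, put
\[
W(D,n):=\{u\in E:\nu(u)<2^{-n}\text{ for all }\nu\in D\}.
\]
The set $\pi(U\cap W(D,n))$ is open and has $0$ in its closure, so by (iii) it contains a null sequence. Choosing a preimage of each term, we find a saturated $J$ such that
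\begin{equation}\label{e:reflect}
0\in\overline{\pi(U_J\cap W(D,n))}.
\end{equation}
By closing off in $\w$ steps, we obtain a saturated $J=\{\nu_n\}_{n\in\w}$ which satisfies \eqref{e:reflect} for all finite $D\subseteq J$ and all $n$.

Apply (iii) to the open sets $\pi\big(U_J\cap W(\{\nu_0,\dots,\nu_n\},n)\big)$. We get $u_k\in U_J$ such that $(\pi u_k)$ is fast null and $\nu(u_k)\to0$ for all $\nu\in J$. Choose $h_k\to0$ in $H$ with $qh_k=\pi u_k$, and put
\[
v_k:=sh_k+R_J(u_k-sh_k).
\]
By (b), $v_k\to0$. By (a), $v_k-u_k$ is annihilated by every $\nu\in J$, and it also lies in $\ker\pi$. Therefore $v_k\in U_J\subseteq U$. This proves Claim~3 and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:fast} and Theorem~\ref{t:quot}, $\CC(X_0)$ is a quotient of a complete \kFU{} lcs $E$. Continuous open images of Baire spaces are Baire, so $E$ is not Baire by Theorem~\ref{t:MOP}.
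\end{proof}

\section{Baire property of spaces with the property $(\alpha_4)$}\label{sec:pos}

A tvs has the {\em property $(\alpha_4)$} if, for any null sequences $(x_{i,j})_{j\in\w}$, $i\in\w$, there are $i_0<i_1<\cdots$ and $j_k\in\w$ with $x_{i_k,j_k}\to0$. Every \FU{} tvs has this property \cite{Nyikos}. The next theorem corrects \cite[Theorem~3.2]{GOR}. Its proof adapts the method used for \FU{} groups in \cite{Burzyk}.

\begin{theorem}\label{t:pos}
Let $L$ be a dense \kFU{} linear subspace of a tvs $E$ such that every Mackey null sequence in $L$ is a $K$-sequence in $E$. If $L$ has the property $(\alpha_4)$, then $E$ is a Baire space.
\end{theorem}

\begin{proof}
Otherwise $E$ is the union of an increasing sequence of closed nowhere dense sets $F_i$. We choose null sequences $(x_{i,j})_j$ in $L$ by recursion on $i$. Let $S_i$ be the finite set of all subsums of $(x_{a,b})_{a,b<i}$, including $0$. The set $L\setminus(F_i-S_i)$ is open and dense in $L$, and we take $(x_{i,j})_j$ inside it.

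The property $(\alpha_4)$, applied to the sequences $((i+1)x_{i,j})_j$, gives a Mackey null sequence $y_k=x_{i_k,j_k}$. We may assume that $i_{k+1}>\max\{i_k,j_k\}$. Then $s+y_k\notin F_k$ for every subsum $s$ of $y_0,\dots,y_{k-1}$, and this property is inherited by subsequences.

Passing to a subsequence recursively, we choose closed neighborhoods $W_k$ of $0$ such that, with $W_{-1}=E$,
\[
W_k\cup(y_k+W_k)\subseteq W_{k-1}\quad\text{and}\quad(s+y_k+W_k)\cap F_k=\emptyset
\]
for every subsum $s$ of $y_0,\dots,y_{k-1}$. At step $k$ we first select $y_k$ in the interior of $W_{k-1}$ and then take $W_k$ small enough. All finite subsums of $(y_l)_{l>k}$ lie in $W_k$.

By assumption, $y=\sum_{k\in D}y_k$ exists in $E$ for some infinite $D\subseteq\w$. For every $k\in D$ we have $y\in s+y_k+W_k$ with $s$ as above, so $y\notin F_k$. This is a contradiction.
\end{proof}

\begin{corollary}
Every \kFU{} tvs with the property $(MK)$ and of character less than $\mathfrak b$ is Baire.
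\end{corollary}

\begin{proof}
Let $(x_{i,j})_j$ be null sequences. For each $V$ in a base at $0$ of size less than $\mathfrak b$, choose $f_V\in\w^\w$ with $x_{i,j}\in V$ for $j\geq f_V(i)$. If $f$ eventually dominates every $f_V$, then $x_{i,f(i)}\to0$. So the space has $(\alpha_4)$.
\end{proof}

The next example shows that this bound is optimal when $\mathfrak b=\mathfrak c$.

\begin{example}
There is a sequentially complete \kFU{} lcs of character at most $\mathfrak c$ which is not Baire.
\end{example}

\begin{proof}
Carry out the construction of Theorem~\ref{t:quot} for $F=\CC(X_0)$. Let $\mathfrak M$ be an elementary submodel of a sufficiently large $H(\theta)$ which contains the objects of this construction and satisfies $|\mathfrak M|=\mathfrak c$, $F\subseteq\mathfrak M$ and $\mathfrak M^\w\subseteq\mathfrak M$. Give $E_1:=E\cap\mathfrak M$ the topology generated by $\pi$ and the coordinate seminorms in $\mathfrak M$.

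By elementarity, $E_1$ is Hausdorff, and every Cauchy sequence in $E_1$ is Cauchy in $E$ and has its limit in $\mathfrak M$. Also, $\pi(W\cap\mathfrak M)=\pi(W)$ for each neighborhood $W\in\mathfrak M$ of $0$. So $F$ is a quotient of $E_1$, and $E_1$ is not Baire. The proof of Claim~3 applies to $E_1$, because $J$, $R_J$ and $(h_k)$ can all be chosen in $\mathfrak M$.
\end{proof}

We now show that, without local convexity, completeness cannot replace $(MK)$. Let $\varphi$ be the space of finitely supported vectors in $\ell_2$. The neighborhoods in the next lemma are modeled on Wiweger's mixed topologies \cite{Wiweger}.

\begin{lemma}\label{l:mixed}
Let $\mathcal S$ be a countable family of norm null sequences in $\varphi$, and let $z\in\ell_2\setminus\varphi$. There is a metrizable vector topology $\tau(\mathcal S,z)$ on $\varphi$ such that:
\begin{enumerate}
\item[{\rm(i)}] it is finer than the norm topology and has a base at $0$ of norm closed subsets of $\varphi$;
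\item[{\rm(ii)}] all members of $\mathcal S$ are null in it;
\item[{\rm(iii)}] none of its Cauchy filters converges to $z$ in $\ell_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose balanced norm compact sets $\{0\}=D_0\subseteq D_1\subseteq\cdots$ with union $\varphi$ such that $D_n+D_n\subseteq D_{n+1}$ and each member of $\mathcal S$ lies in some $D_n$. Choose decreasing numbers $0<\delta_n<\operatorname{dist}(z,D_{n+1})$. With $B$ the closed unit ball of $\ell_2$, put
\[
W_j:=\varphi\cap\bigcap_{n\in\w}\big(D_n+2^{-j}\delta_{n+j}B\big).
\]
These sets are balanced and norm closed in $\varphi$. They satisfy $W_{j+1}+W_{j+1}\subseteq W_j$ and, for all $m$,
\[
D_m\cap2^{-j}\delta_{m+j}B\subseteq W_j\subseteq2^{-j}\delta_jB.
\]
So they define a vector topology with (i) and (ii). A Cauchy filter contains $x+W_0$ for some $x\in\varphi$, say $x\in D_n$. Its limit in $\ell_2$ lies in $D_{n+1}+\delta_nB$ and hence differs from $z$.
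\end{proof}

\begin{example}\label{exa:tvs}
(i) There is a complete tvs without the property $(MK)$.

(ii) Under CH, there is a complete \FU{} tvs which is not Baire and does not have the property $(MK)$.
\end{example}

\begin{proof}
For any choice of the families $\mathcal S_z$, the supremum $\tau$ of the topologies $\tau(\mathcal S_z,z)$, $z\in\ell_2\setminus\varphi$, is complete. Indeed, a $\tau$-Cauchy filter converges in norm to a point of $\varphi$. It then converges in $\tau$, since $\tau$ has a base at $0$ of norm closed sets.

(i) Let each $\mathcal S_z$ consist of the sequence $(e_n/n)_{n\geq1}$. Then $(e_n/n^2)$ is Mackey null in $\tau$, but none of its infinite subseries has a sum in $\varphi$.

(ii) Enumerate $\ell_2\setminus\varphi$ as $(z_\alpha)_{\alpha<\w_1}$ and the countable subsets of $\varphi$ as $(C_\alpha)_{\alpha<\w_1}$. At step $\alpha$, consider the metrizable topology generated by the norm and the topologies $\tau_\beta$, $\beta<\alpha$, already defined. Let $\xi_\alpha$ be a sequence in $C_\alpha$ which is null in this topology, if there is one, and the zero sequence otherwise. Put $\tau_\alpha:=\tau(\{\xi_\beta:\beta\leq\alpha\},z_\alpha)$. Every $\xi_\alpha$ is null in $\tau=\sup_\alpha\tau_\alpha$.

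Suppose that $0$ lies in the $\tau$-closure of a set $C$. As $\varphi$ is a countable union of finite-dimensional subspaces, some $C_\alpha$ is a $\tau$-dense subset of $C$. Then $\xi_\alpha$ lies in $C$. So $(\varphi,\tau)$ is \FU{}. It has dimension $\aleph_0$ and hence is not Baire. By Theorem~\ref{t:pos}, it does not have $(MK)$.
\end{proof}

Part (i) answers \cite[Problem~2.3]{GOR}. In the model of Hru\v{s}\'{a}k and Ramos-Garc\'{\i}a \cite{HR}, all sequentially complete \FU{} tvs have $(K)$ \cite[Theorem~2.10]{GOR}, so they are Baire by Theorem~\ref{t:pos}. Together with part (ii), this settles Problem~2.7 and the \FU{} case of Problem~3.5 of \cite{GOR}.

\begin{corollary}
The statements ``every complete \FU{} tvs is Baire'' and ``every complete \FU{} tvs has the property $(K)$'' are independent of {\rm ZFC}. The same holds with sequential completeness in place of completeness.
\end{corollary}

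\section{Spaces of continuous functions over $k_\IR$-spaces}\label{sec:kR}

A space $X$ is a {\em $k_\IR$-space} if a real function on $X$ is continuous whenever its restrictions to compact sets are. This is equivalent to the completeness of $\CC(X)$.

In this section we assume that
\begin{equation}\label{e:diamond}
\diamondsuit(S_\lambda)\text{ holds for some regular }\lambda>2^{\mathfrak c},
\end{equation}
where $S_\lambda:=\{\delta<\lambda:\operatorname{cf}\delta=\w\}$. By Shelah's theorem \cite{Shelah-D}, $\diamondsuit(S_{\mu^+})$ holds whenever $2^\mu=\mu^+$ and $\operatorname{cf}\mu>\w$. Taking $\mu=\beth_{\w_1}$, we see that \eqref{e:diamond} follows from the Singular Cardinals Hypothesis, and in particular from GCH. Under this assumption, the next theorem refutes Theorem~6.5 and Corollary~6.7 of \cite{GOR}.

\begin{theorem}\label{t:kR}
Assume \eqref{e:diamond}. There is a $k_\IR$-space $X$ with the moving off property such that $\CC(X)$ is complete and \kFU{} but not Baire.
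\end{theorem}

\begin{proof}
Embed $X_0$ canonically in $\Pi:=\IR^{C(X_0)}$. By Noble's theorem \cite{Noble}, every power of $\IR$ is a $k_\IR$-space. Let $\Sigma$ be the topological sum of all nonempty compact subsets of $\Pi$, and let $\rho:\Sigma\to\Pi$ be the natural map. The set
\[
\Theta:=\{(u,v,j)\in\Sigma\times\Sigma\times\w:\rho u=\rho v\}
\]
has cardinality at most $2^{\mathfrak c}<\lambda$.

For $\delta\in S_\lambda$ we choose $\theta_\delta=(u_\delta,v_\delta,j_\delta)\in\Theta$ and a cofinal set $\eta_\delta=\{\eta_\delta(0)<\eta_\delta(1)<\cdots\}\subseteq\delta$ so that
\begin{equation}\label{e:guess}
\text{for each } c:\lambda\to\Theta \text{ there is }\delta\text{ with } c\equiv\theta_\delta\text{ on }\eta_\delta.
\end{equation}
To do so, take a diamond sequence of functions $c_\delta:\delta\to\Theta$. Whenever $c_\delta$ has a cofinal fiber, choose $\eta_\delta$ inside one and let $\theta_\delta$ be its value. Every $c:\lambda\to\Theta$ has an unbounded fiber, whose limit points form a club, so \eqref{e:guess} follows.

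If $\rho u_\delta\in X_0$, put $q_\delta:=\rho u_\delta$. Otherwise let $q_\delta$ be a new point. The set $X$ is the disjoint union of $X_0$, $\Sigma\times\lambda$ and the new points. The following compact spaces will be called {\em basic sets}:
\begin{itemize}
\item the sets $M_m$;
\item the {\em pieces} $K\times\{\beta\}$, where $K$ is a summand of $\Sigma$ and $\beta<\lambda$ is the {\em level} of the piece;
\item the sets $\Lambda_\delta:=(\{u_\delta,v_\delta\}\times\eta_\delta)\cup\{q_\delta\}$, regarded as sequences converging to $q_\delta$.
\end{itemize}
Give $X$ the weak topology generated by all real functions which are continuous on every basic set. Since distinct sets $\eta_\delta$ have finite intersection, these functions include:
\begin{enumerate}
\item[(a)] for $g\in C(X_0)$, the extension $\hat g$ whose values at $(u,\beta)$ and at $q_\delta$ are the $g$th coordinates of $\rho u$ and $\rho u_\delta$, respectively;
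\item[(b)] any continuous function on one piece, extended by zero;
\item[(c)] for a new point $q_\delta$, the indicator of the union of $\{q_\delta\}$ with all but finitely many of the pieces meeting $\Lambda_\delta$.
\end{enumerate}
They separate points. Hence $X$ is Tychonoff, the basic sets keep their topologies, and $X$ is a $k_\IR$-space. By (b) and (c), $X_0$ is closed in $X$.
\smallskip

{\em {\bf Claim 1.} The space $\CC(X)$ is not Baire.}
\smallskip

Let $f\in C(X)$. Suppose that for every $\beta<\lambda$ there is $c(\beta)=(u,v,j)\in\Theta$ such that either $|f(u,\beta)-f(v,\beta)|>2^{-j}$, or $\rho u\in X_0$ and $|f(u,\beta)-f(\rho u)|>2^{-j}$. Then $f$ is discontinuous on $\Lambda_\delta$ for the $\delta$ given by \eqref{e:guess}, which is impossible.

So, for some $\beta$, we have $f(\cdot,\beta)=\tilde f\circ\rho$, where $\tilde f:\Pi\to\IR$ agrees with $f$ on $X_0$. The function $\tilde f$ is continuous on compact sets, hence continuous. Together with (a), this shows that $X_0$ keeps its topology and that the restriction map $\CC(X)\to\CC(X_0)$ is onto. Since $X_0$ is closed, this continuous map is open. Claim~1 now follows from Theorem~\ref{t:MOP}.
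\smallskip

Call a set {\em small} if it is covered by finitely many basic sets. A small set meets only countably many pieces and has only countably many points outside the pieces. Call a family of nonempty compact small sets {\em mobile} if each small set misses one of its members. The next claim is a Lindel\"{o}f-type property of ladder systems, in the spirit of \cite{Pol}.
\smallskip

{\em {\bf Claim 2.} Every mobile family $\mathcal C$ has a countable mobile subfamily.}
\smallskip

Otherwise, for each countable $\mathcal D\subseteq\mathcal C$, choose a finite union $N_{\mathcal D}$ of basic sets meeting every member of $\mathcal D$. The sets $\{\mathcal D: C\in\mathcal D\}$, $C\in\mathcal C$, generate a proper $\sigma$-complete filter. We shall enlarge it finitely many times, keeping it proper and $\sigma$-complete. The words ``almost everywhere'' (a.e.) and ``positive'' refer to the current filter.

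Any function of $\mathcal D$ can be made either constant a.e.\ or {\em escaping}, that is, a.e.\ outside each given countable set. Indeed, if it has a positive fiber, we add that fiber to the filter, and otherwise it is already escaping. So we may assume that the number and the types of the basic sets forming $N_{\mathcal D}$ are constant.

We treat these basic sets one at a time. For each of them, say $B_{\mathcal D}$, we find a small set $N$ such that every small set disjoint from $N$ misses $B_{\mathcal D}$ a.e. If $B_{\mathcal D}$ is constant, let $N$ be its value. If it is an escaping piece, let $N=\emptyset$. The remaining case is $B_{\mathcal D}=\Lambda_\delta$ with $\delta=\delta(\mathcal D)$ escaping.

Let $\gamma\leq\lambda$ be least such that $\{\delta<\gamma\}$ is positive, and add this set to the filter. Then $\operatorname{cf}\gamma>\w$. There is $n$ such that $\{\eta_\delta(n)>\gamma'\}$ is positive for all $\gamma'<\gamma$, since otherwise $\sigma$-completeness would bound $\delta$ below $\gamma$ a.e. Add all these sets to the filter, which is possible because $\operatorname{cf}\gamma>\w$. Now every small set a.e.\ misses the points of $\Lambda_\delta$ at the levels $\eta_\delta(i)$, $i\geq n$. Make the point $q_\delta$ and the pieces containing $(u_\delta,\eta_\delta(i))$ and $(v_\delta,\eta_\delta(i))$, $i<n$, constant or escaping. Let $N$ be the union of the constant ones.

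Finally, take $C\in\mathcal C$ disjoint from the finitely many sets $N$ obtained. Then $C\cap N_{\mathcal D}=\emptyset$ a.e., although $C\in\mathcal D$ a.e. This contradiction proves Claim~2.
\smallskip

{\em {\bf Claim 3.} For every mobile family $\mathcal C$ there are $C_k\in\mathcal C$ and $f\in C(X)$ such that $f>k$ on $C_k$ for all $k\in\w$.}
\smallskip

We may assume that $\mathcal C$ is countable. Let $\mathcal P$ be the countable family of pieces which meet $\bigcup\mathcal C$ or meet some $\Lambda_\delta$ with $q_\delta\in\bigcup\mathcal C\setminus X_0$. Let $\Delta$ be the set of $\delta$ for which $\Lambda_\delta$ meets infinitely many pieces from $\mathcal P$. Each such $\delta$ is a limit of levels of these pieces, so $\Delta$ is countable. List $\mathcal P\cup\{\Lambda_\delta:\delta\in\Delta\}\cup\{\emptyset\}$ as $B_0,B_1,\dots$, allowing repetitions.

Choose recursively $0=m_0<m_1<\cdots$ and $C_k\in\mathcal C$ so that $C_k$ misses $N_k:=M_{m_k}\cup B_0\cup\dots\cup B_k$ and $C_k\cap X_0\subseteq K_{m_{k+1}}$. By Lemma~\ref{l:expand}, there is $g\in C(X_0)$ with $g>k$ on $C_k\cap X_0$ for all $k$.

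The compact set $C_k':=\{x\in C_k:\hat g(x)\leq k\}$ misses $X_0$. For each $x\in C_k'$, some nonnegative function of type (b) or (c) is positive at $x$ and vanishes on $N_k$, on all pieces outside $\mathcal P$, and at all new points other than $x$. By compactness, a finite positive combination $h_k$ of these functions exceeds $k$ on $C_k'$.

On each basic set all but finitely many $h_k$ vanish. This is clear except for $\Lambda_\delta$ with $\delta\notin\Delta$. In that case $h_k(q_\delta)=0$ for all $k$, and $\Lambda_\delta$ meets only finitely many pieces from $\mathcal P$, each of which eventually lies in $N_k$. So $f:=|\hat g|+\sum_kh_k$ is continuous, and Claim~3 follows.
\smallskip

The singletons of a set which is not small form a mobile family. By Claim~3, such a set is not compact. Thus all compact sets are small, and every moving off family is mobile. Given such a family, take $C_k$ and $f$ from Claim~3 and pass to a subsequence with $\max f(C_k)+3<\min f(C_{k+1})$. The open sets
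\[
\{x\in X:\min f(C_k)-1<f(x)<\max f(C_k)+1\}
\]
form a discrete family. So $X$ has the moving off property.

By Sakai's theorem \cite[Theorem~2.3]{Sakai}, $\CC(X)$ is \kFU{} provided every moving off family has a countably infinite subfamily with open neighborhoods such that each compact set meets only finitely many of them. The moving off property implies this condition, and the proof is complete.
\end{proof}

\begin{problem}
Can Theorem~\ref{t:kR} be proved in {\rm ZFC}?
\end{problem}

\end{document}
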